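\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\title[Generic vanishing at torsion points and ordinary Prym varieties]
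{Generic vanishing at torsion points of bounded order, and application to
ordinary Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every curve of genus $g\geq 2$ in characteristic $p\leq 7$ has a
cyclic \'etale cover of degree $2$ or $3$ whose Prym variety is ordinary. The
existence theorems of Raynaud and Tamagawa need a degree which grows with $g$.

In every characteristic $p>0$, we remove the dependence on $g$ from the
corresponding statement for a single eigenspace: for each power $q>2$ of $p$,
some line bundle of order $q-1$ has maximal generalized Hasse--Witt invariant.
We deduce that in odd characteristic, such a curve has connected \'etale covers
of all degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ordinary Prym varieties of covers of small degree}

Much is known about the $p$-ranks of the cyclic \'etale covers of a
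\emph{general} curve in characteristic $p>0$. Those of degree prime to $p$ are
ordinary by \cite{Nak83}, and \cite{OP19} treats general curves of given
$p$-rank. For an \emph{arbitrary} curve, the main tool is the theta divisor
introduced by Raynaud in \cite{Ray82}, and studied further in \cite{Tam03},
\cite{Tam04}, \cite{Ton10} and \cite{Yan22}. It has been used to produce covers
of large $p$-rank, whose degree is large in terms of the genus. Our purpose is
to bound this degree independently of the genus.

Here is the precise problem. Let $X$ be a smooth projective connected curve of
genus $g\geq 2$ over an algebraically closed field of characteristic $p$, and
let $\ell\neq p$ be a prime. If $Y\to X$ is a connected cyclic \'etale cover of
degree $\ell$, then the Jacobian of $Y$ is isogenous to the product of the
Jacobian $J$ of $X$ and of the \emph{Prym variety} of the cover. Raynaud proved
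that at least one of these Prym varieties is ordinary as soon as
\[ \ell>(p-1)\,3^{g-1}\,g! \]
(see \cite[\S 4.3]{Ray82} and the introduction of \cite{OP19}). Tamagawa's
refinement of the argument gives a bound which is linear in $g$ \cite{Tam04}.

\begin{question*}
Given $p$, is there a prime $\ell\neq p$ such that every curve in
characteristic $p$, of any genus $g\geq 2$, has a connected cyclic \'etale
cover of degree $\ell$ with ordinary Prym variety?
\end{question*}

We show that the answer is positive for $p\leq 7$.

\begin{theorem*}[Theorem \ref{thm:prym} and Corollary \ref{cor:tower}]
Assume that $p\leq 7$. Set $\ell=2$ if $p=3$, and $\ell=3$ otherwise. Then for
any curve $X$ of genus $g\geq 2$, the following holds:
\begin{enumerate}
\item there are at least
\[ \frac{(\ell^2-p+1)^g-1}{\ell-1}>0 \]
connected cyclic \'etale covers of $X$ of degree $\ell$ with ordinary Prym
variety;
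\item for any $0<\varepsilon\leq 1$, there is a connected \'etale cover
$Y\to X$ of degree at most $6/\varepsilon$ whose $p$-rank is at least
$(1-\varepsilon)g(Y)$.
\end{enumerate}
\end{theorem*}

\emph{We do not settle the question for $p\geq 11$.} For $p\leq 31$, we obtain
a cyclic cover of degree $2$, $3$ or $6$ for which the primitive part of the
Jacobian is ordinary (Theorem \ref{thm:primitive}). For arbitrary $p$, we prove
the analogous result for one eigenspace of the cover, which we now describe.

\subsection{Generic vanishing at torsion points of bounded order}

Let $L\in J$ be a non-trivial line bundle of order prime to $p$. Its
\emph{generalized Hasse--Witt invariant} $\gamma(L)\leq g-1$ is the stable rank
of the sequence of Frobenius maps
\[ H^1(X,L)\to H^1(X,L^p)\to H^1(X,L^{p^2})\to\cdots. \]
It is also the dimension of the first \'etale cohomology group of the rank one
$\overline{\bF}_p$-local system corresponding to $L$. The results of Raynaud
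and Tamagawa show that the value $g-1$ is attained on $J[q-1]$ when $q$ is a
power of $p$ which is large with respect to $g$. We refer to \cite{Tam03} and
\cite{Yan22} for extensions and for their use in anabelian geometry. In fact,
no such largeness is needed.

\begin{theorem*}[Theorem \ref{thm:hw}]
Let $p$ be any prime, and let $q>2$ be a power of $p$. On any curve of genus
$g\geq 2$, at least $(q-1)^g(q-2)^g-1$ non-trivial elements $L\in J[q-1]$
satisfy $\gamma(L)=g-1$, and at least one of them has order exactly $q-1$.
\end{theorem*}

Both theorems amount to finding torsion points outside a divisor $D\subseteq J$
which is algebraically equivalent to $m$ times the principal polarization, with
$m$ independent of $g$. The classical method bounds $\#(D\cap J[n])$ by an
intersection number. This gives $C(g,m)n^{2g-2}$, which exceeds $\#J[n]$ when
$g$ is large. We bound the complement from below instead:
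\[ \#(J[n]\setminus D)\geq (n^2-m)^g \qquad\text{if } n^2>m \text{ and } p\nmid n. \]
This may be a tiny proportion of $J[n]$, but it is never zero.

For $m=1$ and over the complex numbers, this inequality is a theorem of
Pareschi \cite{Par21}, and the case $n=2$ is due to Pareschi and Salvati Manni
\cite{PSM21}. As in these works, which build on Kempf's \cite{Kem88}, we detect
torsion points on a divisor through the rank of a linear map on theta
functions. A short interpolation argument, valid in any characteristic, is
enough for our purposes (see Section \ref{sec:vanishing}).

\subsection{Applications to fundamental groups}

The finite quotients of $\pi_1(X)$ depend on $X$, and not only on its genus.
Those with a normal Sylow $p$-subgroup are governed by generalized Hasse--Witt
invariants (see \cite{Nak83} and \cite{PS00}). Hence, the theorem above gives
quotients which are common to all curves.

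\begin{theorem*}[Corollaries \ref{cor:affine} and \ref{cor:degrees}]
Let $X$ be any curve of genus $g\geq 2$ in characteristic $p$.
\begin{itemize}
\item Let $q>2$ be a power of $p$. The group $\bF_q^r\rtimes\bF_q^\times$ is a
quotient of $\pi_1(X)$ if and only if $r\leq g-1$.
\item If $p$ is odd, then $X$ has a connected \'etale cover of degree $d$ for
all $d\geq 1$.
\end{itemize}
\end{theorem*}

The second point applies for instance to curves of $p$-rank zero, although they
have no connected Galois \'etale cover of degree $p$.

\subsection{Notations}

\begin{itemize}
\item We work over an algebraically closed field $k$ of characteristic $p>0$,
and write $F$ for the absolute Frobenius of a $k$-scheme.
\item Curves are smooth, projective and connected. We fix a curve $X$ of genus
$g\geq 2$, with Jacobian $J=\Pic^0(X)$ and principal polarization $\theta$.
\item The $p$-rank of a curve or of an abelian variety $Z$ is denoted
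$\sigma(Z)$. It is the rank of $F^e$ on $H^1(Z,\cO_Z)$ for $e\gg 0$.
\item On an abelian variety $A$, the symbol $\equiv$ means algebraic
equivalence, $[n]$ is the multiplication by $n$, $A[n]$ is its kernel, and
$t_x$ is the translation by $x$.
\item For a point $x$ and an effective divisor $D$, we write $x\in D$ if $x$
lies in the support of $D$.
\end{itemize}

\section{Preliminaries}

The results of this section are known. We recall how theta divisors, Frobenius
actions and $p$-ranks of cyclic covers are related.

\subsection{Theta divisors of vector bundles}

\begin{defn}
A vector bundle $E$ on $X$ \emph{has a theta divisor} if $\chi(X,E)=0$ and
$H^0(X,E\otimes L)=0$ for some $L\in J$.
\end{defn}

\begin{prop}[{\cite[\S 1.8]{Ray82}}]\label{prop:class}
Let $E$ be a vector bundle of rank $r$ which has a theta divisor. Then there is
an effective divisor $\Theta_E\equiv r\theta$ on $J$ such that
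\[ L\in\Theta_E \iff H^0(X,E\otimes L)\neq 0. \]
\end{prop}

For $f\geq 1$, set $B_f=\coker(\cO_X\to F^f_*\cO_X)$. The sheaf $B=B_1$ is the
vector bundle of locally exact differentials. It has rank $p-1$.

\begin{theorem}[{\cite[\S 4.1 and Th\'eor\`eme 4.1.1]{Ray82}}]\label{thm:raynaud}
The vector bundle $B$ has a theta divisor, and $B\cong B^\vee\otimes\omega_X$.
\end{theorem}

Raynaud uses the relative Frobenius. Our formulation follows by applying his
theorem to the curve whose Frobenius twist is $X$. We write $\Theta=\Theta_B$.
Since $\chi(X,B\otimes L)=0$ for $L\in J$, Serre duality gives
\begin{equation}\label{eq:symmetry}
L\in\Theta\iff L^{-1}\in\Theta.
\end{equation}

\begin{lem}\label{lem:Bf}
For all $f\geq 1$, the sheaf $B_f$ is a vector bundle of rank $p^f-1$ which has
a theta divisor.
\end{lem}

\begin{proof}
The inclusions $\cO_X\subseteq F_*\cO_X\subseteq\dots\subseteq F^f_*\cO_X$
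induce a filtration of $B_f$ with graded pieces $F^i_*B$ for $0\leq i<f$.
Hence, $B_f$ is locally free of rank $p^f-1$ and $\chi(X,B_f)=0$. By the
projection formula,
\[ H^0(X,F^i_*B\otimes L)=H^0(X,B\otimes L^{p^i}). \]
Each $[p^i]\colon J\to J$ is surjective, so these $f$ groups vanish for a
general $L\in J$ by Theorem \ref{thm:raynaud}.
\end{proof}

\subsection{Generalized Hasse--Witt invariants}

Let $L\in J$ have finite order prime to $p$. The $p$-th power map
$L\to F_*L^p$ induces a $p$-linear map
\[ \tau_L\colon H^1(X,L)\to H^1(X,L^p). \]

\begin{defn}
We denote by $\gamma(L)$ the rank of
$\tau_{L^{p^{e-1}}}\circ\dots\circ\tau_{L^p}\circ\tau_L$ for $e\gg 0$. In
particular, $\gamma(\cO_X)=\sigma(X)$.
\end{defn}

\begin{lem}\label{lem:dictionary}
Let $L\in J$ be non-trivial, of order prime to $p$.
\begin{enumerate}
\item We have $H^0(X,B_f\otimes L)=0$ if and only if $L^{p^i}\notin\Theta$ for
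all $0\leq i<f$.
\item We have $\gamma(L)\leq g-1$, with equality if and only if
$L^{p^i}\notin\Theta$ for all $i\geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
All the line bundles $L^{p^i}$ are non-trivial of degree zero, so they satisfy
$h^0=0$ and $h^1=g-1$. The exact sequence
\[ 0\to L\to F^f_*L^{p^f}\to B_f\otimes L\to 0 \]
then identifies $H^0(X,B_f\otimes L)$ with the kernel of
$\tau_{L^{p^{f-1}}}\circ\dots\circ\tau_L$. As $k$ is perfect and all these
vector spaces have the same dimension, this composition is injective if and
only if each factor is bijective. The case $f=1$ shows that $\tau_{L^{p^i}}$ is
bijective if and only if $L^{p^i}\notin\Theta$. Both statements follow.
\end{proof}

\subsection{Cyclic covers and local systems}

A line bundle $L\in J$ of order $n$ prime to $p$ defines a connected cyclic
\'etale cover
\[ Y_L=\Spec_X\Big(\bigoplus_{a=0}^{n-1}L^a\Big)\to X \]
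of degree $n$. Two line bundles define isomorphic covers if and only if they
generate the same subgroup of $J$.

\begin{defn}
Let $\rho$ generate the Galois group of $Y_L\to X$, and let $\Phi_n$ be the
$n$-th cyclotomic polynomial. The \emph{primitive Prym variety} $P_L$ is the
reduced identity component of the kernel of $\Phi_n(\rho)$ on $\Pic^0(Y_L)$.
\end{defn}

When $n$ is prime, $P_L$ is the usual Prym variety. For $n=1$, it is $J$.

\begin{lem}\label{lem:prym}
Let $L\in J$ have order $n\geq 2$ prime to $p$. Then
\[ \sigma(Y_L)=\sum_{a\in\bZ/n}\gamma(L^a). \]
Moreover, $P_L$ is ordinary if and only if $L^a\notin\Theta$ for all
$a\in(\bZ/n)^\times$.
\end{lem}

\begin{proof}
We have $H^1(Y_L,\cO_{Y_L})=\bigoplus_{a\in\bZ/n}H^1(X,L^a)$, and the Frobenius
sends the summand of index $a$ to that of index $pa$ through $\tau_{L^a}$.
Since multiplication by $p$ permutes $\bZ/n$, the formula follows.

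The factorization $t^n-1=\prod_{d\mid n}\Phi_d(t)$ and the equalities
$Y_L/\langle\rho^d\rangle=Y_{L^{n/d}}$ show that $\Pic^0(Y_L)$ is isogenous to
$\prod_{d\mid n}P_{L^{n/d}}$. Dimension and $p$-rank are additive and invariant
under isogeny, so by induction on $n$,
\[ \dim P_L=\sum_{a\in(\bZ/n)^\times}(g-1)
\qquad\text{and}\qquad
\sigma(P_L)=\sum_{a\in(\bZ/n)^\times}\gamma(L^a). \]
We conclude by Lemma \ref{lem:dictionary}.
\end{proof}

Let $q=p^f$. A character $\chi\colon\pi_1(X)\to\bF_q^\times$ defines an \'etale
$\bF_q$-local system $\bL_\chi$ of rank one, and hence a line bundle
$L_\chi=\bL_\chi\otimes_{\bF_q}\cO_X$. Since $\bF_q^\times=\mu_{q-1}(k)$,
Kummer theory shows that $\chi\mapsto L_\chi$ is an isomorphism
$\Hom(\pi_1(X),\bF_q^\times)\cong J[q-1]$.

\begin{lem}\label{lem:AS}
We have $\dim_{\bF_q}H^1(\pi_1(X),\bF_q(\chi))=\gamma(L_\chi)$.
\end{lem}

\begin{proof}
The group on the left is $H^1_{\text{\'et}}(X,\bL_\chi)$. Tensoring the
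Artin--Schreier sequence for $\bF_q$ with $\bL_\chi$ gives an exact sequence of
\'etale sheaves
\[ 0\to\bL_\chi\to L_\chi\xrightarrow{\tau-1}L_\chi\to 0, \]
where $\tau$ is the $q$-th power map followed by an isomorphism
$L_\chi^q\cong L_\chi$. For a $q$-linear endomorphism $\tau$ of a
finite-dimensional $k$-vector space, the map $\tau-1$ is surjective, and the
$\bF_q$-dimension of its kernel is the stable rank of $\tau$ (see
\cite[\S 14]{Mum70}). Applying this to $H^0(X,L_\chi)$ and $H^1(X,L_\chi)$
proves the lemma.
\end{proof}

\section{Generic vanishing at torsion points}\label{sec:vanishing}

Our goal is to show that if a general twist of a vector bundle has no
cohomology, then the same holds for a torsion twist whose order is bounded in
terms of the rank only. Throughout, fix an integer $n\geq 1$ prime to $p$.

\subsection{Interpolation on torsion points}

Let $(A,\theta)$ be a principally polarized abelian variety of dimension $g$.
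We use three standard facts from \cite[\S\S 6, 15 and 16]{Mum70}:
\begin{itemize}
\item for all $a\in\bZ$, we have $[a]^*\theta\equiv a^2\theta$;
\item we have $[n]_*\cO_A\cong\bigoplus_{Q\in\Pic^0(A)[n]}Q$;
\item for $d\geq 1$, any line bundle $\cM\equiv d\theta$ satisfies
$h^0(A,\cM)=d^g$.
\end{itemize}

The next lemma rests on the classical basis of theta functions with
characteristics.

\begin{lem}\label{lem:interpolation}
There exists a line bundle $\cN\equiv n^2\theta$ on $A$ such that the
restriction map
\[ H^0(A,\cN)\to\bigoplus_{x\in A[n]}\cN|_x \]
is an isomorphism.
\end{lem}

\begin{proof}
Let $\Xi$ be an effective divisor representing $\theta$. Since $A[n]$ is
finite, we may translate $\Xi$ so that it is disjoint from $A[n]$. Set
$\cM=\cO_A(\Xi)$ and $\cN=[n]^*\cM\equiv n^2\theta$.

The polarization is principal, so $x\mapsto t_x^*\cM\otimes\cM^{-1}$ is a
bijection from $A[n]$ to $\Pic^0(A)[n]$. By the projection formula,
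\[ [n]_*\cN\cong\bigoplus_{Q\in\Pic^0(A)[n]}\cM\otimes Q
\cong\bigoplus_{x\in A[n]}t_x^*\cM. \]
The morphism $[n]$ is finite \'etale, with fiber $A[n]$ over $0$. Hence, the
map in the statement is the evaluation
$H^0(A,[n]_*\cN)\to([n]_*\cN)|_0$. It is therefore the direct sum of the
evaluations
\[ H^0(A,t_x^*\cM)\to(t_x^*\cM)|_0,\qquad x\in A[n]. \]
Both sides have dimension one. The left-hand side is spanned by a section with
divisor $t_x^*\Xi$, which does not vanish at $0$ because $x\notin\Xi$. Thus,
each of these maps is an isomorphism.
\end{proof}

\begin{prop}\label{prop:count}
Let $D\equiv m\theta$ be an effective divisor on $A$, with $m<n^2$. Then at
least $(n^2-m)^g$ points of $A[n]$ do not lie on $D$.
\end{prop}

\begin{proof}
Take $\cN$ as in Lemma \ref{lem:interpolation}. Since
$\cN(-D)\equiv(n^2-m)\theta$, the subspace
$H^0(A,\cN(-D))\subseteq H^0(A,\cN)$ has dimension $(n^2-m)^g$. Its elements
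vanish on $D$, so the restriction map embeds it into
$\bigoplus_{x\in A[n]\setminus D}\cN|_x$.
\end{proof}

\begin{rem}\label{rem:sharp}
For arbitrary divisors, neither the bound nor the hypothesis can be improved.
Indeed, let $A=E_1\times\dots\times E_g$ be a product of elliptic curves, let
$m\leq n^2$, and choose subsets $S_i\subseteq E_i[n]$ with $m$ elements. The
sum of the pullbacks of the $S_i$ misses exactly $(n^2-m)^g$ points of $A[n]$.
\end{rem}

\subsection{The vanishing statement}

\begin{theorem}\label{thm:vanishing}
Let $E_1,\dots,E_s$ be vector bundles on $X$ of ranks $r_1,\dots,r_s$ which
have theta divisors, and let $a_1,\dots,a_s$ be non-zero integers. Assume that
\[ m=\sum_{i=1}^s r_ia_i^2<n^2. \]
Then at least $(n^2-m)^g$ elements $L\in J[n]$ satisfy
\[ H^0(X,E_i\otimes L^{a_i})=H^1(X,E_i\otimes L^{a_i})=0
\qquad\text{for all } i. \]
\end{theorem}

\begin{proof}
Each $[a_i]$ is an isogeny, so $D=\sum_i[a_i]^*\Theta_{E_i}$ is an effective
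divisor. By Proposition \ref{prop:class}, we have $D\equiv m\theta$, and
$H^0(X,E_i\otimes L^{a_i})=0$ for all $i$ whenever $L\notin D$. The groups
$H^1$ then vanish too, as the Euler characteristics are zero. We conclude by
Proposition \ref{prop:count}.
\end{proof}

\section{Applications in arbitrary characteristic}

We first apply Theorem \ref{thm:vanishing} to the bundles $B_f$, and then
translate the result in terms of $\pi_1(X)$. No restriction on $p$ is made,
unless stated otherwise.

\subsection{Maximal generalized Hasse--Witt invariants}

\begin{theorem}\label{thm:hw}
Let $n\geq 2$ and $q=p^f$ with $f\geq 1$. Assume that $q$ is congruent to $1$
or $-1$ modulo $n$, and that $q<n^2$. Then at least $(n^2-q+1)^g-1>0$
non-trivial elements $L\in J[n]$ satisfy
\[ \gamma(L)=\gamma(L^{-1})=g-1. \]
If $2(q-1)\leq n^2$, then one of them has order exactly $n$.

In particular, both conclusions hold for $n=q+1$, and for $n=q-1$ if $q>2$.
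\end{theorem}

\begin{proof}
Let $S$ be the set of those $L\in J[n]$ with $H^0(X,B_f\otimes L)=0$. By Lemma
\ref{lem:Bf} and Theorem \ref{thm:vanishing},
\[ \#S\geq(n^2-q+1)^g\geq 2^g. \]
Let $L\in S$ be non-trivial. By Lemma \ref{lem:dictionary} and
\eqref{eq:symmetry}, none of the line bundles $L^{\pm p^i}$ with $0\leq i<f$
lies on $\Theta$. Since $L^{p^f}\cong L^{\pm 1}$, the same holds for all
$i\geq 0$. Using Lemma \ref{lem:dictionary} again, we obtain
$\gamma(L)=\gamma(L^{-1})=g-1$.

Now assume that $2(q-1)\leq n^2$, so that $\#S\geq 2^{-g}n^{2g}$. An element of
$J[n]$ of order smaller than $n$ lies in $J[n/\ell]$ for some prime
$\ell\mid n$. The number of such elements is at most
\[ n^{2g}\sum_{\ell\mid n}\ell^{-2g}
\leq n^{2g}\Big(\sum_{\ell\text{ prime}}\ell^{-2}\Big)^g<2^{-g}n^{2g}, \]
because
\[ \sum_{\ell\text{ prime}}\ell^{-2}
<\frac14+\sum_{j\geq 1}\frac{1}{4j(j+1)}=\frac12. \]
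Hence, $S$ contains an element of order $n$.
\end{proof}

\begin{cor}\label{cor:proportion}
If $p\geq 5$, then $X$ has a connected cyclic \'etale cover $Y$ of degree $p-1$
such that $\sigma(Y)\geq\frac{2}{p}\,g(Y)$.
\end{cor}

\begin{proof}
Take $L$ of order $p-1$ as in Theorem \ref{thm:hw}, and set $Y=Y_L$. Since
$L\not\cong L^{-1}$, Lemma \ref{lem:prym} gives $\sigma(Y)\geq 2(g-1)$. On the
other hand, $g(Y)=(p-1)(g-1)+1\leq p(g-1)$.
\end{proof}

\subsection{Finite quotients of the fundamental group}

The passage from $\gamma$ to quotients of $\pi_1(X)$ is a special case of the
results of \cite{Nak83} and \cite{PS00}. We include the argument, as it is
short. The group $\bF_q^\times$ acts on $\bF_q^r$ by scalar multiplication.

\begin{cor}\label{cor:affine}
Let $q>2$ be a power of $p$, and let $r\geq 0$. Then
$\bF_q^r\rtimes\bF_q^\times$ is a quotient of $\pi_1(X)$ if and only if
$r\leq g-1$.
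\end{cor}

\begin{proof}
A continuous homomorphism $\pi_1(X)\to\bF_q^r\rtimes\bF_q^\times$ is a pair
$(c,\chi)$, where $\chi$ is a character and $c=(c_1,\dots,c_r)$ is a tuple of
$1$-cocycles with values in $\bF_q(\chi)$. Assume that $\chi$ is surjective. We
claim that $(c,\chi)$ is surjective if and only if the classes of the $c_i$ are
linearly independent over $\bF_q$.

The subgroup $W=c(\ker\chi)\subseteq\bF_q^r$ is stable under the image of
$\chi$, so it is an $\bF_q$-subspace. The pair $(c,\chi)$ is surjective if and
only if $W=\bF_q^r$, that is, if and only if no non-trivial linear combination
of the $c_i$ vanishes on $\ker\chi$. A cocycle vanishes on $\ker\chi$ if and
only if it is inflated from $\bF_q^\times$. This group has order prime to $p$,
so such cocycles are exactly the coboundaries. The claim is proven.

By Lemma \ref{lem:AS}, our group is therefore a quotient of $\pi_1(X)$ if and
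only if $r\leq\gamma(L)$ for some $L\in J$ of order $q-1$. By Lemma
\ref{lem:dictionary} and Theorem \ref{thm:hw}, the largest such $\gamma(L)$ is
$g-1$.
\end{proof}

\begin{cor}\label{cor:degrees}
If $p$ is odd, then $X$ has a connected \'etale cover of degree $d$ for all
$d\geq 1$.
\end{cor}

\begin{proof}
A connected \'etale cover of $X$ again has genus at least $2$. By composing
covers, we may thus assume that $d$ is prime. If $d\neq p$, take $Y_L$ for any
$L\in J$ of order $d$. If $d=p$, then $\bF_p\rtimes\bF_p^\times$ is a quotient
of $\pi_1(X)$ by Corollary \ref{cor:affine}, and it has a subgroup of index
$p$.
\end{proof}

\begin{rem}
Corollary \ref{cor:affine} fails for $q=2$, and Corollary \ref{cor:degrees}
fails for $p=2$. Indeed, a curve of $2$-rank zero in characteristic $2$ has no
connected \'etale double cover.
\end{rem}

\section{Ordinary Prym varieties}

We now come back to the question of the introduction. By Lemma \ref{lem:prym},
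we need a cyclic subgroup of $J$ none of whose generators lies on $\Theta$.

\subsection{Covers of prime degree}

\begin{theorem}\label{thm:prym}
Let $\ell\neq p$ be a prime, and assume that
\[ m=(p-1)\sum_{a=1}^{\lfloor\ell/2\rfloor}a^2\leq\ell^2-2. \]
Then $X$ has at least
\[ \frac{(\ell^2-m)^g-1}{\ell-1}>0 \]
pairwise non-isomorphic connected cyclic \'etale covers of degree $\ell$ with
ordinary Prym variety. The hypothesis holds in the following cases:
\begin{itemize}
\item $p=2$ and $3\leq\ell\leq 23$;
\item $p=3$ and $\ell\in\{2,5,7,11\}$;
\item $p\in\{5,7\}$ and $\ell=3$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:vanishing} with $n=\ell$, $E_i=B$ and $a_i=i$ for
$1\leq i\leq\lfloor\ell/2\rfloor$. We obtain at least $(\ell^2-m)^g-1$
non-trivial elements $L\in J[\ell]$ such that $L^a\notin\Theta$ for all
$1\leq a\leq\lfloor\ell/2\rfloor$. By \eqref{eq:symmetry}, we then have
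$L^a\notin\Theta$ for all $a\in(\bZ/\ell)^\times$, so $P_L$ is ordinary by
Lemma \ref{lem:prym}. Each cover arises from exactly $\ell-1$ line bundles,
which gives the bound.

Finally, $m=p-1$ for $\ell=2$, and $m=(p-1)\ell(\ell^2-1)/24$ for $\ell$ odd.
The list follows by substitution.
\end{proof}

For $\ell\in\{2,3\}$ we have $m=p-1$, which gives the count stated in the
introduction. For example, every curve of genus $g$ in characteristic $3$ has
at least $2^g-1$ \'etale double covers with ordinary Prym variety.

\begin{cor}\label{cor:tower}
Assume that $p\leq 7$. Set $\ell=2$ if $p=3$, and $\ell=3$ otherwise. Then
there is a tower $\dots\to X_2\to X_1\to X_0=X$ of connected cyclic \'etale
covers of degree $\ell$ such that
\[ g(X_j)-\sigma(X_j)=g-\sigma(X)\qquad\text{for all } j\geq 0. \]
In particular, for any $0<\varepsilon\leq 1$, there is a connected \'etale
cover $Y\to X$ of degree at most $6/\varepsilon$ with
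$\sigma(Y)\geq(1-\varepsilon)g(Y)$.
\end{cor}

\begin{proof}
A cover with ordinary Prym variety preserves the difference between the genus
and the $p$-rank. Since Theorem \ref{thm:prym} holds in every genus, we can
apply it repeatedly to construct the tower. As $g(X_j)>\ell^j(g-1)$, we obtain
\[ 1-\frac{\sigma(X_j)}{g(X_j)}\leq\frac{g}{\ell^j(g-1)}\leq\frac{2}{\ell^j}. \]
Take $Y=X_j$, where $j$ is minimal with $\ell^j\geq 2/\varepsilon$. Its degree
satisfies $\ell^j<2\ell/\varepsilon\leq 6/\varepsilon$.
\end{proof}

\subsection{Larger characteristics}

If we only require the primitive Prym variety to be ordinary, then we can use
line bundles of order $6$ as well.

\begin{theorem}\label{thm:primitive}
If $p\leq 31$, then there exists $L\in J$ of order $n\in\{2,3,6\}$ prime to $p$
such that $P_L$ is ordinary.
\end{theorem}

\begin{proof}
For $p\leq 3$, this is contained in Theorem \ref{thm:prym}. Otherwise, $p$ is
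congruent to $\pm 1$ modulo $6$ and $p<36$. Theorem \ref{thm:hw} then gives a
non-trivial $L\in J[6]$ with $\gamma(L)=\gamma(L^{-1})=g-1$, so
$L^{\pm 1}\notin\Theta$. Its order $n$ satisfies $(\bZ/n)^\times=\{\pm 1\}$,
and we conclude by Lemma \ref{lem:prym}.
\end{proof}

A degree which works in one characteristic can fail in another, as the
following example shows.

\begin{example}
Let $p=31$, and let $X$ be the curve $y^2=x^5-x$ of genus $2$. We claim that
none of its $15$ connected \'etale double covers has an ordinary Prym variety.

These Prym varieties are the elliptic curves branched over four of the six
points $0,\infty,\pm 1,\pm i$, where $i^2=-1$ (see \cite[\S 7]{Mum74}). The
octahedral group generated by $x\mapsto ix$ and $x\mapsto(1+x)/(1-x)$ has two
orbits on such subsets, represented by $\{0,\infty,1,-1\}$ and
$\{0,\infty,1,i\}$. The corresponding $j$-invariants are $1728$ and $128$, and
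$128=-3375$ in $\bF_{31}$. In characteristic zero, the curves with $j=1728$ and
$j=-3375$ have complex multiplication by $\bQ(\sqrt{-1})$ and $\bQ(\sqrt{-7})$
respectively. The prime $31$ is inert in both fields, so all $15$ Prym
varieties are supersingular by Deuring's criterion.
\end{example}

\begin{rem}
For $p\geq 11$, no prime $\ell$ satisfies the hypothesis of Theorem
\ref{thm:prym}. By Remark \ref{rem:sharp}, the class of the divisor
$\sum_a[a]^*\Theta$ then no longer prevents it from containing $J[\ell]$. An
answer to the question in these characteristics would need more information on
this divisor than its class.
\end{rem}

\begin{thebibliography}{Mum74}

\bibitem[Kem88]{Kem88}
G.~Kempf, \emph{Multiplication over abelian varieties},
Amer. J. Math. \textbf{110} (1988), 765--773.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Mum74]{Mum74}
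D.~Mumford, \emph{Prym varieties I}, in Contributions to analysis,
Academic Press, 1974, 325--350.

\bibitem[Nak83]{Nak83}
S.~Nakajima, \emph{On generalized Hasse--Witt invariants of an algebraic curve},
in Galois groups and their representations, Adv. Stud. Pure Math. \textbf{2}
(1983), 69--88.

\bibitem[OP19]{OP19}
E.~Ozman and R.~Pries, \emph{Ordinary and almost ordinary Prym varieties},
Asian J. Math. \textbf{23} (2019); arXiv:1502.05959.

\bibitem[PS00]{PS00}
A.~Pacheco and K.~F.~Stevenson, \emph{Finite quotients of the algebraic
fundamental group of projective curves in positive characteristic},
Pacific J. Math. \textbf{192} (2000), 143--158.

\bibitem[Par21]{Par21}
G.~Pareschi, \emph{Torsion points on theta divisors and semihomogeneous vector
bundles}, Algebra Number Theory \textbf{15} (2021); arXiv:2007.12252.

\bibitem[PSM21]{PSM21}
G.~Pareschi and R.~Salvati Manni, \emph{$2$-torsion points on theta divisors},
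Int. Math. Res. Not. (2021); arXiv:1907.07084.

\bibitem[Ray82]{Ray82}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Tam03]{Tam03}
A.~Tamagawa, \emph{On the tame fundamental groups of curves over algebraically
closed fields of characteristic $>0$}, in Galois groups and fundamental groups,
Math. Sci. Res. Inst. Publ. \textbf{41} (2003), 47--105.

\bibitem[Tam04]{Tam04}
A.~Tamagawa, \emph{Finiteness of isomorphism classes of curves in positive
characteristic with prescribed fundamental groups},
J. Algebraic Geom. \textbf{13} (2004), 675--724.

\bibitem[Ton10]{Ton10}
J.~Tong, \emph{Diviseur th\^eta et formes diff\'erentielles},
Math. Z. \textbf{264} (2010); arXiv:0712.2046.

\bibitem[Yan22]{Yan22}
Y.~Yang, \emph{Maximums of generalized Hasse--Witt invariants and their
applications to anabelian geometry}, arXiv:2103.01073.

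\end{thebibliography}

\end{document}
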